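\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The $\tau$-function form of the discrete CKP system with sources]{The $\tau$-function form of the symmetric discrete Darboux system with self-consistent sources}
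\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sources and the rotation coefficients are eliminated from the symmetric discrete Darboux system with any number $K$ of self-consistent sources. For two ordinary variables the $\tau$-function satisfies one irreducible equation on two consecutive copies of a $K\times\left(\binom K2+1\right)$ rectangle, and no equation on a narrower or a shorter one. For $K=1$ this is the discrete CKP equation. A generic solution of the equation determines the sources up to gauge. We also give an explicit determinant equation for each $K$, and we show that in any dimension the system is generically equivalent to finitely many local equations for $\tau$ alone. The resulting recurrence is single-valued on three layers, although not on two.
\end{abstract}
\maketitle

\section{Introduction}
Soliton equations with self-consistent sources, introduced by Mel'nikov~\cite{Mel}, couple an integrable equation to solutions of its own linear problem. Hu and Wang~\cite{HuWang} found such an extension of the discrete KP equation. Doliwa and Lin~\cite{DL} identified its source flow with a vectorial binary Darboux transformation; see also~\cite{CDM}.

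The symmetric reduction~\cite{DS} of the discrete Darboux system can be written, in the absence of sources, in terms of one function. The result is the discrete CKP equation~\cite{Kashaev,Schief}
\begin{equation}\label{eq:CKP}
\left(\tau\tau_{(123)}+\tau_{(3)}\tau_{(12)}-\tau_{(1)}\tau_{(23)}-\tau_{(2)}\tau_{(13)}\right)^2=4\left(\tau_{(1)}\tau_{(2)}-\tau\tau_{(12)}\right)\left(\tau_{(13)}\tau_{(23)}-\tau_{(3)}\tau_{(123)}\right),
\end{equation}
where a bracketed index stands for a unit shift. It expresses the vanishing of Cayley's hyperdeterminant, and it holds for principal minors of symmetric matrices~\cite{HS,BS1}. It is quadratic in each value of $\tau$, so it does not define a recurrence~\cite{TW}. Leaf~\cite{Leaf} found the additional \emph{coherence} condition, on $27$ points, under which the auxiliary fields can be recovered from $\tau$. That condition also gives one of the $27$ values rationally in terms of the others. Scalar forms of the Darboux system without sources were studied recently in~\cite{XFP}.

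Doliwa, Lin and Wang~\cite{DLW} constructed the symmetric discrete Darboux system with $K$ sources. Their $\tau/\sigma$ form of it contains, besides $\tau$, the functions $\sigma_{ij}$, the source vectors and a $K\times K$ matrix potential. At the end of \cite[Section 4.3]{DLW} they ask for a form in $\tau$ alone, analogous to~\eqref{eq:CKP}, and they expect that it will not be a legitimate recurrence. For $K=1$ the source variable is just another lattice variable, and the answer is contained in~\cite{Leaf}. We know of no earlier answer for $K\geq2$. Here we prove, for every $K$, the following.
\begin{itemize}
\item With two ordinary variables, $\tau$ satisfies one irreducible equation on two layers of a $K\times\left(\binom K2+1\right)$ rectangle. Neither side can be shortened, and the generic solution of the equation determines all the other fields up to gauge. The result extends to strips of any dimension (Theorem~\ref{th:main}).
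\item On a longer strip an equation for $\tau$ is given by an explicit determinant, and the sources can be found by linear algebra (Theorem~\ref{th:det}).
\item On the whole lattice, of any dimension, the system is generically equivalent to finitely many polynomial equations for $\tau$ on a fixed stencil (Theorem~\ref{th:global}).
\item The expectation of~\cite{DLW} is correct on two layers, but on three layers there is a single-valued rational recurrence (Theorem~\ref{th:rec}).
\end{itemize}

The paper is organized as follows. Section~\ref{sec:sys} recalls the system and rewrites it through Schur complements, as was done for the equations without sources by Bobenko and Schief~\cite{BS1,BS2}. In Section~\ref{sec:elim} we eliminate the sources along a strip. The count of transcendence degrees used there is of a kind known in the theory of parameter identification~\cite{Sontag,OPPS}. Section~\ref{sec:det} gives closed formulas, and Section~\ref{sec:global} treats the whole lattice.

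\section{The symmetric discrete Darboux system with sources and its matrix form}\label{sec:sys}
\subsection{The $\tau/\sigma$ form and its gauge freedom}
All functions are complex, and $\tau$ vanishes nowhere. They depend on the ordinary variables $n\in\ZZ^N$, $N\geq2$, and on the source variable $m\in\ZZ$. A set $m=\mathrm{const}$ is a \emph{layer}, and a tilde denotes the shift in $m$.

\begin{Def}[\cite{DLW}]
The symmetric discrete Darboux system with $K\geq 1$ sources consists of the equations
\begin{gather}
\sigma_{ij}^2=\tau_{(i)}\tau_{(j)}-\tau\tau_{(ij)},\qquad \tau\sigma_{ij(k)}=\tau_{(k)}\sigma_{ij}+\sigma_{ik}\sigma_{kj},\label{eq:free}\\
\tau_{(ij)}\bT_{i(j)}=\tau_{(i)}\bT_i+\sigma_{ij}\bT_j,\qquad \Omega_{(i)}=\Omega+\tau\tau_{(i)}\bT_i\bT_i^t,\label{eq:src}\\
\tilde\tau=\tau\det\Omega,\qquad \tilde\sigma_{ij}=\left(\sigma_{ij}-\tau\tau_{(i)}\tau_{(j)}\bT_j^t\Omega^{-1}\bT_i\right)\det\Omega,\label{eq:step}
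\end{gather}
where $i,j,k$ are distinct, $\sigma_{ij}=\sigma_{ji}$, $\bT_i\in\CC^K$, and $\Omega$ is a symmetric $K\times K$ matrix.
\end{Def}

We attach $\sigma_{ij}$ to squares of the lattice, $\bT_i$ to edges, and $\tau$, $\Omega$ to vertices. A \emph{box} is a product of integer intervals, and its sides are measured in edges. In a box we impose those equations all of whose terms are defined. A solution of~\eqref{eq:free} in one layer is called \emph{source-free}. A solution of \eqref{eq:free}--\eqref{eq:step} in two consecutive layers, with sources for the one step between them, is called a \emph{pair}.

The system is invariant under the \emph{gauge transformations}
\begin{equation}\label{eq:gauge}
\sigma_{ij}\mapsto\eps_i\eps_j\sigma_{ij},\qquad \bT_i\mapsto\eps_i\,g\bT_i,\qquad \Omega\mapsto g\Omega g^t,
\end{equation}
where $\eps_i=\eps_i(n_i)=\pm1$, and $g=g(m)$ is a matrix with $\det g=\pm1$. They leave $\tau$ unchanged, and $(\eps,g)$ acts in the same way as $(-\eps,-g)$.

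Let us put
\begin{equation}
A_{ii}=\tau_{(i)}/\tau,\qquad A_{ij}=-\sigma_{ij}/\tau,\qquad \by_i=\tau_{(i)}\bT_i .
\end{equation}
For $k\neq i,j$, where now $i=j$ is allowed, equations \eqref{eq:free} and \eqref{eq:src} become
\begin{equation}\label{eq:M}
A_{ij(k)}=A_{ij}-\frac{A_{ik}A_{kj}}{A_{kk}},\qquad \by_{i(k)}=\by_i-\frac{A_{ik}\by_k}{A_{kk}},\qquad \Omega_{(k)}=\Omega+\frac{\by_k\by_k^t}{A_{kk}}.
\end{equation}
This is the symmetric $M$-system of~\cite{BS1,BS2}. Equations~\eqref{eq:step} become
\begin{equation}\label{eq:Mstep}
\tilde\tau=\tau\det\Omega,\qquad \tilde A_{ij}=A_{ij}+\by_i^t\Omega^{-1}\by_j .
\end{equation}
The quotient $\tau_{(ijk)}/\tau$ is a $3\times3$ principal minor of $A$. Expanding it and using \eqref{eq:free} we obtain
\begin{equation}\label{eq:inv}
\begin{split}
2\sigma_{ij}\sigma_{jk}\sigma_{ik}&=\tau\left(\tau_{(i)}\tau_{(jk)}+\tau_{(j)}\tau_{(ik)}+\tau_{(k)}\tau_{(ij)}-\tau\tau_{(ijk)}\right)-2\tau_{(i)}\tau_{(j)}\tau_{(k)},\\
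2\sigma_{ij}\sigma_{ij(k)}&=\tau_{(i)}\tau_{(jk)}+\tau_{(j)}\tau_{(ik)}-\tau_{(k)}\tau_{(ij)}-\tau\tau_{(ijk)}.
\end{split}
\end{equation}

\begin{Lem}\label{lem:signs}
Consider solutions in a box for which all $\sigma_{ij}$ are non-zero.
\begin{enumerate}
\item Suppose that the box has at least three non-zero sides, or is a rectangle with a side equal to $1$. Then two source-free solutions with the same $\tau$ differ by signs $\eps_i(n_i)$ as in~\eqref{eq:gauge}.
\item Suppose that the box has at least two non-zero sides, and that at each step the vectors $\bT_i(n)$ span $\CC^K$. Then only $(\eps,g)=\pm(1,1)$ fixes the solution.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) We have $\sigma'_{ij}=\eps_{ij}(n)\sigma_{ij}$ with $\eps_{ij}=\pm1$, and this settles the case of the rectangle. In the other case \eqref{eq:inv} shows that $\eps_{ij}$ depends on $n_i,n_j$ only, and that $\eps_{ij}\eps_{jk}\eps_{ik}=1$. Let the first side be non-zero, and put $\eps_j(n_j)=\eps_{1j}(0,n_j)$ for $j\neq1$. Then $\eps_{jk}=\eps_j\eps_k$ for $j,k\neq1$. Hence $\eps_{1j}\eps_j=\eps_{1k}\eps_k$, so this product depends on $n_1$ only, and we call it $\eps_1$.

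(2) The conditions $\eps_i(n_i)\eps_j(n_j)=1$ make all the signs equal to one constant $\eta$. Then $g\bT_i=\eta\bT_i$ everywhere, so $g=\eta$.
\end{proof}
In three dimensions the first statement is due to Leaf~\cite{Leaf}. It fails in a general rectangle, where the sign of $\sigma_{12}$ can be chosen independently on every square.

\subsection{Solutions in a box}
For $B=\prod_i[0,p_i]$ we use symmetric matrices indexed by $I=\{(i,r):1\leq r\leq p_i\}$. For $n\in B$ let $I(n)=\{(i,r):r\leq n_i\}$. We write $\sA_{I(n)}$ for the corresponding principal submatrix and $\sA/I(n)$ for its Schur complement.

Let $\cU$ be the group of block-diagonal matrices with one lower unitriangular block for each direction $i$. It acts by $\sA\mapsto\sU\sA\sU^t$. We call $\sA$ \emph{reduced} if its diagonal blocks are diagonal. We will use repeatedly the fact that a Schur complement can be taken in several steps, in any order~\cite{CH}.

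\begin{Lem}\label{lem:matrix}
If $\tau(0)\neq0$ and $\det\sA_{I(n)}\neq0$ for all $n\in B$, then
\begin{equation}\label{eq:minors}
\tau(n)=\tau(0)\det\sA_{I(n)},\qquad A_{ij}(n)=\left(\sA/I(n)\right)_{(i,n_i+1),(j,n_j+1)}
\end{equation}
is a source-free solution. Every source-free solution in $B$ has this form. Its matrices form one orbit of $\cU$, and exactly one of them is reduced.
\end{Lem}
\begin{proof}
The first equation of~\eqref{eq:M} is one step of Gaussian elimination, so \eqref{eq:minors} is a solution. The functions~\eqref{eq:minors} are ratios of minors whose row and column sets have the form $I(n)$, and such minors are invariant under $\cU$. Elimination within the diagonal blocks shows that each orbit contains exactly one reduced matrix.

By~\eqref{eq:M} a solution is determined by $\tau(0)$, by $A_{ii}$ on the $i$th axis, and by $A_{ij}$ on the $(i,j)$ coordinate plane. For reduced $\sA$ the values $A_{ii}$ on the axes are the diagonal entries. The value $A_{ij}(re_i+se_j)$ is the entry $\sA_{(i,r+1),(j,s+1)}$ plus a function of the other entries with indices in $I((r+1)e_i+(s+1)e_j)$. So the entries can be found successively, in exactly one way, from the given solution. By induction on $n$, the minors $\det\sA_{I(n)}$ equal $\tau(n)/\tau(0)$ and do not vanish.
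\end{proof}

\begin{Prop}\label{prop:rank}
Two source-free solutions in $B$, with matrices $\sA$ and $\tilde\sA$, are the layers of a pair with $K$ sources if and only if $\sR=\sU\tilde\sA\sU^t-\sA$ has rank at most $K$ for some $\sU\in\cU$. If $\rank\sR=K$, then $\sR$ determines the sources up to the matrix $g$ in~\eqref{eq:gauge}.
\end{Prop}
\begin{proof}
Take a $K\times|I|$ matrix $\sY$ and a symmetric matrix $\Omega_0$, and define $\sY(n)$, $\Omega(n)$ by
\begin{equation*}
\begin{pmatrix}\sA&\sY^t\\ \sY&-\Omega_0\end{pmatrix}\Big/I(n)=\begin{pmatrix}\sA/I(n)&\sY(n)^t\\ \sY(n)&-\Omega(n)\end{pmatrix}.
\end{equation*}
Let $\by_i(n)$ be the column $(i,n_i+1)$ of $\sY(n)$. These functions satisfy~\eqref{eq:M}. All solutions of~\eqref{eq:M} are obtained in this way, because they are determined by $\Omega(0)$ and by $\by_i$ on the $i$th axis, and for reduced $\sA$ those data are $\Omega_0$ and the columns of $\sY$.

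Put $\sR=\sY^t\Omega_0^{-1}\sY$. Eliminating the last $K$ indices and the indices $I(n)$ in the two possible orders gives
\begin{equation}\label{eq:two}
\begin{split}
\det\Omega_0\,\det(\sA+\sR)_{I(n)}&=\det\Omega(n)\,\det\sA_{I(n)},\\
(\sA+\sR)/I(n)&=\sA/I(n)+\sY(n)^t\Omega(n)^{-1}\sY(n).
\end{split}
\end{equation}
Thus \eqref{eq:Mstep} says exactly that $\tilde\tau(0)=\tau(0)\det\Omega_0$ and that $\sA+\sR$ is a matrix of the second layer.

Every complex symmetric matrix of rank at most $K$ can be written as $\sY^t\Omega_0^{-1}\sY$ with a prescribed non-zero $\det\Omega_0$. If the rank is $K$, then the rows of $\sY$ are a basis of the row space of $\sR$, which gives the uniqueness.
\end{proof}

We call a solution in a box, with any number of layers, \emph{generic} if it is given by $\tau(0)$, $\sA$ and one set $(\sY,\Omega_0)$ for each step, with entries algebraically independent over $\QQ$. Submatrices and Schur complements of a generic symmetric matrix are generic. Hence the restriction of a generic solution to a smaller box, or to fewer consecutive layers, is generic.

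All the properties considered below are constructible and defined over $\QQ$. Such a property, once proved at one generic point of an irreducible variety, holds on a non-empty Zariski open subset. In particular we may use any rational parametrization to prove it.

\section{Elimination of the sources}\label{sec:elim}
\subsection{The equations along a strip}
Fix non-negative integers $p=(p_1,\dots,p_{N-1})$ with sum $|p|\geq1$, and consider the strips
\begin{equation*}
B_q=[0,p_1]\times\dots\times[0,p_{N-1}]\times[0,q].
\end{equation*}
We call the indices $(i,r)$ with $i<N$ \emph{transversal}. Let $\cU_p$ be the part of $\cU$ acting on them. Let $\cG_p\supset\cU_p$ be the group in which the diagonal entries are allowed to be $\pm1$. Both groups have dimension
\begin{equation}
d=\sum_{i=1}^{N-1}\binom{p_i}{2}.
\end{equation}
For $G\in\cG_p$ we write $\hat G=\diag(G,1)$.

For a source-free solution with matrix $\sA$, and for $0\leq l<q$, let
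\begin{equation}\label{eq:slab}
M(l)=\begin{pmatrix}a(l)&b(l)\\ b(l)^t&c(l)\end{pmatrix},\qquad a(l+1)=a(l)-\frac{b(l)b(l)^t}{c(l)},
\end{equation}
be the submatrix of $\sA/I(le_N)$ on the transversal indices and the index $(N,l+1)$. It is a matrix of the solution restricted to the slab $l\leq n_N\leq l+1$. When the last diagonal block of $\sA$ is diagonal, $a(0)$, $b(l)$ and $c(l)$ are simply the entries of $\sA$, so they can be prescribed freely.

A different choice of $\sA$ replaces $M(l)$ by $\hat UM(l)\hat U^t$, where $U\in\cU_p$ \emph{does not depend on} $l$. This is what makes the elimination possible. For two source-free solutions we define polynomials on $\cU_p$ by
\begin{equation}\label{eq:H}
H_l(U)=\det\left(\hat U\tilde M(l)\hat U^t-M(l)\right).
\end{equation}

\begin{Prop}\label{prop:strip}
Consider two source-free solutions in $B_q$, $q\geq1$.
\begin{enumerate}
\item If $|p|=K$ and they form a pair, then $H_0,\dots,H_{q-1}$ have a common zero in $\cU_p$.
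\item Let $|p|=K$, and let $U$ be a common zero for which all the matrices $\Delta(l)=U\tilde a(l)U^t-a(l)$, $l<q$, are invertible. Then there is exactly one $\sR$ of rank $K$ such that $\sA+\sR$ has the slab matrices $\hat U\tilde M(l)\hat U^t$. It depends rationally on the data. In particular the solutions form a pair.
\item If $|p|<K$ and all the matrices $\tilde a(l)-a(l)$ are invertible, then the solutions form a pair.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) By~\eqref{eq:two}, the slab matrices of $\sA+\sR$ and of $\sA$ differ by the Gram matrix of $K+1$ vectors in $\CC^K$, and this matrix is singular.

(2) Changing $\tilde\sA$, we may assume that $U=1$. We also take the last diagonal block of $\sA$ diagonal, so that $\by=\by_N(le_N)$ is the column $(N,l+1)$ of $\sY$. Let $Y(l)$ be the transversal part of $\sY(le_N)$, and write $\Omega$ for $\Omega(le_N)$. The matrix $\sR$ is unchanged by $(\sY,\Omega_0)\mapsto(g\sY,g\Omega_0g^t)$ for any invertible $g$. So we may normalize $Y(0)=1$, which forces $\Omega_0=\Delta(0)^{-1}$.

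Suppose that $Y(l)^t\Omega^{-1}Y(l)=\Delta(l)$. By~\eqref{eq:two} the $l$th slab matrix is the required one if and only if
\begin{equation}\label{eq:y}
Y(l)^t\Omega^{-1}\by=\tilde b(l)-b(l),\qquad \by^t\Omega^{-1}\by=\tilde c(l)-c(l).
\end{equation}
The matrix $Y(l)$ is invertible, so the first equation determines $\by$. The second is then equivalent to $H_l(1)=0$. The next potential has determinant $(\tilde c(l)/c(l))\det\Omega\neq0$, and by \eqref{eq:two} and \eqref{eq:slab} our supposition holds for $l+1$.

(3) Start from any $K\times|p|$ matrix $Y(0)$ with Gram matrix $\tilde a(0)-a(0)$, and proceed in the same way. At each step the columns of $Y(l)$ span a proper subspace that is non-degenerate for the form $\Omega^{-1}$. The first equation in~\eqref{eq:y} fixes the component of $\by$ in this subspace. The orthogonal component can be chosen to satisfy the second.
\end{proof}

We need three more facts. The first will allow us to move along the strip in both directions. In it the argument $l$ is omitted.

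\begin{Lem}\label{lem:back}
Put $u=b/c$, $a^+=a-bb^t/c$, and similarly for $\tilde M$. Suppose that $\Delta=\tilde a-a$ and $\Delta^+=\tilde a^+-a^+$ are invertible. Then each of the equations
\begin{align}
\tilde c-c&=(\tilde b-b)^t\Delta^{-1}(\tilde b-b),\label{eq:fwd}\\
1/c-1/\tilde c&=(\tilde u-u)^t(\Delta^+)^{-1}(\tilde u-u)\label{eq:bwd}
\end{align}
is equivalent to $\det(\tilde M-M)=0$.
\end{Lem}
\begin{proof}
For \eqref{eq:fwd} this is Schur's formula. Consider the quadratic form in $(x,\tilde z,z,\lambda)$
\begin{equation*}
x^t\Delta x+2\tilde z\,\tilde b^tx+\tilde c\tilde z^2-2z\,b^tx-cz^2+2\lambda(\tilde z-z).
\end{equation*}
Its determinant is minus the determinant of its restriction to $\tilde z=z$, $\lambda=0$, that is, $-\det(\tilde M-M)$. Eliminating $\tilde z$ and $z$ instead, we find that it equals
\begin{equation*}
-c\tilde c\,\det\begin{pmatrix}\Delta^+&u-\tilde u\\ (u-\tilde u)^t&1/c-1/\tilde c\end{pmatrix}.\qedhere
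\end{equation*}
\end{proof}

\begin{Lem}\label{lem:key}
Let $\Delta,\Delta',V$ be $K\times K$ matrices over a field $F\subset\CC$, the first two symmetric and invertible. Let the $2K$ components of $v,\tilde v$ be algebraically independent over $F$. If
\begin{equation*}
(\tilde v-v)^t\Delta^{-1}(\tilde v-v)=(V\tilde v-v)^t\Delta'^{-1}(V\tilde v-v),
\end{equation*}
then $V=1$.
\end{Lem}
\begin{proof}
The terms quadratic in $v$ give $\Delta'=\Delta$. The mixed terms give $\Delta^{-1}V=\Delta^{-1}$.
\end{proof}

\begin{Lem}\label{lem:stab}
Let $a,\tilde a$ be symmetric matrices on the transversal indices, with entries algebraically independent over $\QQ$. Then every $D\in\cG_p$ with $DaD^t=a$ has entries in $\QQ(a)$. If also $D\tilde aD^t=\tilde a$, then $D=\pm1$.
\end{Lem}
\begin{proof}
Write $a=Wa_0W^t$ with $a_0$ reduced and $W\in\cU_p$; both are rational in $a$. By uniqueness of the reduction, $W^{-1}DW$ is a diagonal matrix of signs. In the second case this matrix fixes $W^{-1}\tilde a(W^t)^{-1}$, which has no zero entries, so all the signs are equal.
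\end{proof}

\subsection{The $\tau$-function form on a strip}
Let $C_q$ be the Zariski closure of the set of $\tau$-functions of source-free solutions in $B_q$. Let $Z_q\subset C_q\times C_q$ be the closure of the set of arrays $(\tau,\tilde\tau)$ of pairs with $K$ sources. Both varieties are irreducible. The equations of $Z_q$ in $C_q\times C_q$ are precisely the conditions that the source flow imposes on $\tau$ in the strip.

\begin{Th}\label{th:main}
If $|p|<K$, or if $|p|=K$ and $q\leq d$, then $Z_q=C_q\times C_q$.

If $|p|=K$ and $q\geq d+1$, then $Z_q$ has codimension $q-d$ in $C_q\times C_q$. Moreover, a generic pair is, up to gauge, the only pair with its functions $\tau,\tilde\tau$.
\end{Th}
\begin{proof}
The case $q=0$ follows from Proposition~\ref{prop:rank}, and the case $|p|<K$ from Proposition~\ref{prop:strip}(3). The case $q<d$ follows from the case $q=d$ by restriction. So let $|p|=K$ and $q\geq\max(d,1)$.

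\emph{Step 1: dimensions.} Let $P$ be the variety of data $(\tau(0),\tilde\tau(0),\sA,\sR)$ of pairs, with $\sA$ reduced and $\rank\sR\leq K$. It is irreducible, and it maps dominantly to $Z_q$. The function $\tau$ determines $\sigma_{ij}$ up to signs, so Lemma~\ref{lem:matrix} gives
\begin{equation*}
\dim C_q=1+\tbinom{K+1}{2}-d+(K+1)q,\qquad \dim P=\dim C_q+1+\tbinom{K+1}{2}+Kq .
\end{equation*}
Hence
\begin{equation}\label{eq:count}
\dim P=2\dim C_q-(q-d).
\end{equation}
For a point of $P$, let $M(l)$ and $\tilde M(l)$ be the slab matrices of $\sA$ and $\sA+\sR$. Let $P^\circ$ be the non-empty open set on which $\Delta(l)=\tilde a(l)-a(l)$ is invertible for $0\leq l\leq q$.

\emph{Step 2: a generic pair.} By Proposition~\ref{prop:strip}, $P^\circ$ is parametrized by $\tau(0)$, $\tilde\tau(0)$, $a(0)$, $\tilde a(0)$ and the sets
\begin{equation*}
w_l=\bigl(b(l),\tilde b(l),c(l)\bigr),\qquad 0\leq l<q,
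\end{equation*}
with $\tilde c(l)$ given by~\eqref{eq:fwd}. It is convenient not to require $a(0)$ to be reduced. We take all these parameters algebraically independent over $\QQ$, and we call the resulting pair $x$. Let $F_l$ be the field generated by $\tau(0),\tilde\tau(0),a(0),\tilde a(0)$ and $w_0,\dots,w_{l-1}$.

By Lemma~\ref{lem:back} the two sets
\begin{equation}\label{eq:sets}
\bigl(a(l),\tilde a(l),b(l),\tilde b(l),c(l)\bigr)\quad\text{and}\quad\bigl(a(l+1),\tilde a(l+1),u(l),\tilde u(l),c(l)\bigr)
\end{equation}
generate the same field. They have equally many elements, so by induction on $l$ each of them is algebraically independent over $\QQ$.

\emph{Step 3: a second pair.} Let $x'\in P^\circ$ have the same $\tau,\tilde\tau$ as $x$. No $\sigma_{ij}$ or $\tilde\sigma_{ij}$ of $x$ vanishes. We apply Lemmas~\ref{lem:signs}(1) and~\ref{lem:matrix} to each slab of each layer, and obtain $G_l,\tilde G_l\in\cG_p$ with
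\begin{equation*}
M'(l)=\hat G_lM(l)\hat G_l^t,\qquad \tilde M'(l)=\hat{\tilde G}_l\tilde M(l)\hat{\tilde G}_l^t .
\end{equation*}
(The sign belonging to the last index can be absorbed into $G_l$ or $\tilde G_l$.) Put $V_l=G_l^{-1}\tilde G_l$. Since $\det(\tilde M'(l)-M'(l))=0$, we have
\begin{equation}\label{eq:V}
\det\left(\hat V_l\tilde M(l)\hat V_l^t-M(l)\right)=0.
\end{equation}
The matrices $V_l\tilde a(k)V_l^t-a(k)$, $k=l,l+1$, are congruent to $\Delta'(k)$ and are therefore invertible. So Lemma~\ref{lem:back} applies to~\eqref{eq:V}.

The matrix $a'(l+1)$ can be computed from either of two adjacent slabs. Hence $D_l=G_l^{-1}G_{l+1}$ fixes $a(l+1)$, and likewise $\tilde D_l=\tilde G_l^{-1}\tilde G_{l+1}$ fixes $\tilde a(l+1)$. By Lemma~\ref{lem:stab},
\begin{equation}\label{eq:VV}
V_{l+1}=D_l^{-1}V_l\tilde D_l,\qquad\text{with $D_l,\tilde D_l$ rational in $a(l+1),\tilde a(l+1)$}.
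\end{equation}

\emph{Step 4: transcendence degrees.} Put $V_q=V_{q-1}$, and let $t_l$ be the transcendence degree of $F_l(V_l)$ over $F_l$. Then $t_0\leq\dim\cG_p=d$. By~\eqref{eq:VV}, $t_{l+1}$ is the transcendence degree of $F_l(V_l,w_l)$ over $F_l(w_l)$.

The $2K+1$ elements of $w_l$ are independent over $F_l$. Therefore $t_{l+1}\leq t_l$, with equality only if they remain independent over $F_l(V_l)$. In the case of equality we compare \eqref{eq:fwd} with the same form of~\eqref{eq:V}. Their left-hand sides coincide, and Lemma~\ref{lem:key} with $(v,\tilde v)=(b(l),\tilde b(l))$ gives $V_l=1$. Thus for every $l<q$
\begin{equation*}
\text{either}\quad t_{l+1}<t_l,\qquad\text{or}\quad V_l=1\ \text{ and }\ t_{l+1}=t_l=0 .
\end{equation*}
It follows that $t_d=0$, and that $V_l=1$ for $d\leq l<q$.

\emph{Step 5: the case $q=d$.} By $t_d=0$ and~\eqref{eq:VV}, all $V_l$ are algebraic over $F_q$. The matrix $G_0$ takes $a(0)$ to a reduced matrix, so its entries lie in $F_0$. Hence all $G_l$ and $\tilde G_l$ are algebraic over $F_q$, and by Proposition~\ref{prop:strip}(2) so is $x'$.

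Thus the fibre of $P^\circ\to Z_d$ through $x$ is countable, and therefore finite. By~\eqref{eq:count} we get $Z_d=C_d\times C_d$.

\emph{Step 6: the case $q>d$.} We know that $V_{q-1}=1$. Suppose that $V_{l+1}=1$. By~\eqref{eq:VV}, $V_l$ has entries in $\QQ(a(l+1),\tilde a(l+1))$. By Step~2 the components of $u(l),\tilde u(l)$ are independent over this field. We compare \eqref{eq:bwd} with the same form of~\eqref{eq:V}, and Lemma~\ref{lem:key} gives $V_l=1$. So all $V_l$ are equal to $1$.

Consequently $D_l=\tilde D_l$ fixes both $a(l+1)$ and $\tilde a(l+1)$, and $D_l=\pm1$ by Lemma~\ref{lem:stab}. Therefore $G_l=\tilde G_l=\eta_lG_0$ with $\eta_l=\pm1$. The congruence by $G_0$ on the transversal indices, and by $\eta_l$ on the index $(N,l+1)$, takes the slab matrices of both layers of $x$ to those of $x'$. It is a product of an element of $\cU$ and a diagonal matrix of signs. By the uniqueness in Propositions~\ref{prop:strip}(2) and~\ref{prop:rank}, $x'$ is gauge equivalent to $x$.

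In particular $\dim Z_q=\dim P$, and \eqref{eq:count} gives the codimension. Finally, $P\setminus P^\circ$ has dimension smaller than $\dim Z_q$, so its image does not contain the generic array $(\tau,\tilde\tau)$ of $x$. The assumption $x'\in P^\circ$ was therefore no restriction.
\end{proof}

For $N=2$ every nowhere vanishing function is the $\tau$-function of a source-free solution. Then $C_q$ is the whole affine space, and $Z_{d+1}$ is an irreducible hypersurface in it.

\begin{Cor}\label{cor:E}
Let $N=2$. Up to a constant factor, there is exactly one irreducible polynomial $E_K$ in the values of $\tau$ and $\tilde\tau$ on the rectangle $[0,K]\times[0,\binom K2+1]$ such that all solutions with $K$ sources satisfy
\begin{equation}\label{eq:E}
E_K(\tau,\tilde\tau)=0 .
\end{equation}
A generic solution of~\eqref{eq:E} in this rectangle comes from a pair, which is unique up to gauge. No non-trivial polynomial equation holds on two layers of a rectangle with a side shorter than $K$, or of the rectangle $[0,K]\times[0,\binom K2]$.
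\end{Cor}

\begin{Rem}
The restriction of a solution to a coordinate plane is a solution with $N=2$. So \eqref{eq:E} holds in every such plane, for every $N$.
\end{Rem}

\section{The $\tau$-function form as a determinant}\label{sec:det}
On a longer strip the elimination of $U$ becomes a linear problem. Let $|p|=K$. Let $\cL$ be the space of polynomials on $\cU_p$ spanned by
\begin{equation*}
H(U;M,\tilde M)=\det(\hat U\tilde M\hat U^t-M),
\end{equation*}
where $M,\tilde M$ run over all symmetric matrices of size $K+1$. Put $\mu=\dim\cL$.

The choice $\tilde M=0$ shows that $\cL$ contains the constants. If $\tilde M$ is a diagonal matrix unit, then $H=\det(-M)(1-v^tM^{-1}v)$, where $v$ is a column of $\hat U$. Hence $\cL$ also contains the entries of $U$. We fix a basis $f_1,\dots,f_\mu$ of $\cL$ over $\QQ$ that begins with $1$ and the $d$ free entries of $U$.

For two source-free solutions in $B_\mu$, taken with their reduced matrices, expand $H_l=\sum_\alpha h_{l\alpha}f_\alpha$ and define the Casorati determinant
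\begin{equation}
\cD=\det\left(h_{l\alpha}\right)_{0\leq l<\mu,\ 1\leq\alpha\leq\mu}.
\end{equation}
It is a polynomial in $\sigma_{ij},\tilde\sigma_{ij}$ and a Laurent polynomial in $\tau,\tilde\tau$. Let $\Gamma$ be the group of those sign changes of the $\sigma_{ij}$ that preserve~\eqref{eq:free}. It consists of all sign changes if only one $p_i$ is non-zero, and of the gauge signs otherwise.

\begin{Th}\label{th:det}
For a generic pair the polynomials $H_0,\dots,H_{\mu-2}$ are linearly independent. Their common zero $U$, and with it the sources, is therefore found by Cramer's rule from the linear system
\begin{equation}\label{eq:cramer}
\sum_\alpha h_{l\alpha}f_\alpha(U)=0,\qquad 0\leq l\leq\mu-2,\qquad f_1=1.
\end{equation}
Every pair satisfies $\cD=0$, and hence
\begin{equation}\label{eq:norm}
\prod_{\gamma,\tilde\gamma\in\Gamma}\cD(\tau,\gamma\sigma,\tilde\tau,\tilde\gamma\tilde\sigma)=0 .
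\end{equation}
The left-hand side of \eqref{eq:norm} is a rational function of $\tau,\tilde\tau$ alone, whose denominator is a product of values of $\tau,\tilde\tau,\sigma_{ij}^2,\tilde\sigma_{ij}^2$. It does not vanish identically on $C_\mu\times C_\mu$.
\end{Th}
\begin{proof}
By Proposition~\ref{prop:strip}(1), the non-zero vector $(f_\alpha(U))$ lies in the kernel of $(h_{l\alpha})$. So $\cD=0$ for every pair.

A different choice of the matrices of the two solutions replaces $H_l(U)$ by $H_l(U_1UU_2)$ with fixed $U_1,U_2\in\cU_p$. This is a linear automorphism of $\cL$. To prove independence we may therefore use the pair $x$ from Step~2 above, continued for all $l\geq0$. For this pair $H_l(1)=0$.

Let $k$ be the largest number such that $H_0,\dots,H_{k-1}$ are independent. For every $l$, the polynomials $H_l,H_{l+1},\dots$ are given by the same formulas in the algebraically independent quantities $a(l),\tilde a(l),w_l,w_{l+1},\dots$. So $H_{l+k}$ always lies in the span of $H_l,\dots,H_{l+k-1}$, and all the $H_l$ lie in the span of $H_0,\dots,H_{k-1}$. The annihilator of this span has a basis defined over $F_k$. Let $\varphi$ be an element of that basis.

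We claim that the entries of $a(k+K)$, $\tilde a(k+K)$ are algebraically independent over $F_k$. Take general vectors $v,\tilde v$, and put $c=1$, $b=v$, $\tilde c=z^2$, $\tilde b=z\tilde v$. Then \eqref{eq:fwd} is a quadratic equation for $z$ with a non-zero root, and the step \eqref{eq:slab} subtracts $vv^t$ from $a$ and $\tilde v\tilde v^t$ from $\tilde a$. Every symmetric $K\times K$ matrix is a sum of $K$ matrices of the form $vv^t$. So the map from $(w_k,\dots,w_{k+K-1})$ to $(a(k+K),\tilde a(k+K))$ is dominant, which proves the claim.

It follows that $(M(k+K),\tilde M(k+K))$ is a generic point, over $F_k$, of the irreducible hypersurface $\det(\tilde M-M)=0$. The polynomial $\varphi(H(\,\cdot\,;M,\tilde M))$ vanishes at this point, and it is homogeneous of degree $K+1$ in $(M,\tilde M)$. Hence it is a constant multiple of $\det(\tilde M-M)=H(1;M,\tilde M)$. This means that $\varphi$ is a multiple of the evaluation at $U=1$. The annihilator is thus one-dimensional, and $k=\mu-1$.

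Now change only the value $\tilde c(\mu-1)$ in $x$. We obtain two source-free solutions for which $H_0,\dots,H_{\mu-2}$ span $\{f\in\cL:f(1)=0\}$, while $H_{\mu-1}(1)\neq0$. For them $\cD\neq0$. The group $\Gamma\times\Gamma$ acts by automorphisms on the irreducible variety formed by two source-free solutions, so no factor of~\eqref{eq:norm} vanishes identically.

Finally, the product is a combination of $\Gamma$-invariant monomials in the $\sigma_{ij}$ and in the $\tilde\sigma_{ij}$. By the proof of Lemma~\ref{lem:signs}, $\Gamma$ is exactly the group of sign changes that fix the left-hand sides of~\eqref{eq:inv}. By duality over $\ZZ/2\ZZ$, every invariant monomial is a product of those left-hand sides and of integer powers of the $\sigma_{ij}^2$. All of these are given in terms of $\tau$ by \eqref{eq:free} and~\eqref{eq:inv}.
\end{proof}

If $K\leq N-1$, we can take all $p_i\leq1$. Then $d=0$ and $\mu=1$. Omitting repeated factors, we obtain from \eqref{eq:norm} an equation on one elementary cube,
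\begin{equation}\label{eq:cube}
\prod_{\eps}\det\left(\eps\tilde A\eps-A\right)=0.
\end{equation}
Here $A$ and $\tilde A$ are restricted to $K+1$ directions, and $\eps$ runs over the diagonal matrices of signs modulo $\pm1$. For $K=1$ we have
\begin{equation*}
\tau\tilde\tau\det(\tilde A-A)=\tau\tilde\tau_{(12)}+\tilde\tau\tau_{(12)}-\tau_{(1)}\tilde\tau_{(2)}-\tau_{(2)}\tilde\tau_{(1)}+2\sigma_{12}\tilde\sigma_{12}.
\end{equation*}
So \eqref{eq:cube} is the discrete CKP equation~\eqref{eq:CKP}, and $E_1$ is Cayley's hyperdeterminant.

For $K=2$, $N=3$ the off-diagonal entries of the adjugate of $A$ are $\sigma_{ij(k)}/\tau$. This gives $\tau\tilde\tau\det(\tilde A-A)=\Phi_0+\Phi_1+\Phi_2+\Phi_3$, where, with $\{i,j,k\}=\{1,2,3\}$,
\begin{gather*}
\Phi_0=\tau\tilde\tau_{(123)}-\tilde\tau\tau_{(123)}-\sum_{k}\left(\tau_{(k)}\tilde\tau_{(ij)}-\tilde\tau_{(k)}\tau_{(ij)}\right),\\
\Phi_k=2\left(\sigma_{ij}\tilde\sigma_{ij(k)}-\tilde\sigma_{ij}\sigma_{ij(k)}\right).
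\end{gather*}
The signs multiply $\Phi_k$ by $\eps_i\eps_j$. The equation with two sources therefore reads
\begin{equation}
\sum_{\alpha=0}^3\Phi_\alpha^4-2\sum_{0\leq\alpha<\beta\leq3}\Phi_\alpha^2\Phi_\beta^2+8\Phi_0\Phi_1\Phi_2\Phi_3=0,
\end{equation}
where $\Phi_k^2$ and $\Phi_1\Phi_2\Phi_3$ are expressed through $\tau,\tilde\tau$ by \eqref{eq:free} and~\eqref{eq:inv}.

\begin{Rem}
The first case with $d>0$ is $K=N=2$. There $U$ has one free entry, each $H_l$ is a quadratic polynomial in it, and $\cD$ is the $3\times3$ determinant of the coefficients of $H_0,H_1,H_2$. We do not claim that \eqref{eq:norm} alone is sufficient for the existence of sources. Sufficient conditions are given by Proposition~\ref{prop:strip} and Corollary~\ref{cor:E}, and in the next Section.
\end{Rem}

\section{The $\tau$-function form on the whole lattice}\label{sec:global}
In this Section we put
\begin{equation*}
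s=\tbinom K2+2 .
\end{equation*}
Note that $s\geq K+1$, and that the uniqueness in Theorem~\ref{th:main} applies to $K\times s$ rectangles.

\subsection{Reconstruction of the sources}
\begin{Prop}\label{prop:cube}
A generic pair in the cube $[0,s]^N$ is, up to gauge, the only pair with its functions $\tau,\tilde\tau$.
\end{Prop}
\begin{proof}
Let $x$ be generic, and let $x'$ have the same $\tau,\tilde\tau$. Consider all $K\times s$ rectangles $\rho$ in the cube, in all coordinate directions. By Theorem~\ref{th:main}, on each of them $x'$ is obtained from $x$ by a gauge transformation $(\eps^\rho,g_\rho)$.

Suppose that $\rho$ and $\rho'$ share a segment of $s$ edges in direction $j$. Then $g_\rho^{-1}g_{\rho'}$ multiplies each of the $s\geq K+1$ vectors $\bT_j$ on this segment by $\pm1$. These vectors are in general position, so $g_{\rho'}=\pm g_\rho$. If $\rho$ and $\rho'$ lie in one plane and have different long directions, they overlap in a $K\times K$ square, and Lemma~\ref{lem:signs}(2) gives the same conclusion.

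These two relations connect all the rectangles. After changing the overall sign of some of the transformations, we may assume that all $g_\rho$ are equal to one matrix $g$. Then $\bT'_j(n)=\eps_j(n)g\bT_j(n)$ with a well-defined sign on every edge. Opposite edges of a square lie in a common rectangle, so $\eps_j(n)$ depends on $n_j$ only. Every vertex and every square lies in a rectangle, so $(\eps,g)$ takes $x$ to $x'$.
\end{proof}

Let $X$ be the Zariski closure of the set of $\tau$-functions of solutions on the stencil $[0,s+1]^N\times\{0,1,2\}$. It is an irreducible variety, given by finitely many polynomial equations. They are obtained from the rank conditions of Proposition~\ref{prop:rank} by eliminating $\sU$ and the $\sigma_{ij}$. We call them the \emph{$\tau$-function form} of the system with $K$ sources.

\begin{Th}\label{th:global}
The $\tau$-function of any solution on $\ZZ^{N+1}$ satisfies the $\tau$-function form on every translate of the stencil. Conversely, there is a non-empty Zariski open set $X^\circ\subset X$ with the following property. If the restriction of $\tau\colon\ZZ^{N+1}\to\CC\setminus\{0\}$ to every translate of the stencil lies in $X^\circ$, then $\tau$ extends to a solution of \eqref{eq:free}--\eqref{eq:step}, and this solution is unique up to gauge.
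\end{Th}
\begin{proof}
The first statement holds by definition. By Proposition~\ref{prop:cube}, a generic solution on the stencil has the following properties:
\begin{enumerate}
\item[(a)] no $\sigma_{ij}$ vanishes;
\item[(b)] at each step, the vectors $\bT_i(n)$ span $\CC^K$ on every translate of $[0,s-1]^N$;
\item[(c)] at each step, the pair on every translate of $[0,s]^N$ is determined by $\tau,\tilde\tau$ up to gauge.
\end{enumerate}
Let $X^\circ$ be a non-empty open set of arrays that come from such solutions, and let $\tau$ be as in the statement.

\emph{Uniqueness.} We show that in a box with all ordinary sides at least $s$, and with at least two layers, any two solutions with this $\tau$ are gauge equivalent. For the smallest boxes this is (c), which also shows that all such solutions satisfy (a) and (b).

A larger box is the union of the two boxes obtained by deleting its first and its last slice in a suitable direction. By induction we have a gauge transformation on each of them. The overlap has ordinary sides at least $s-1$ and contains at least one layer. By Lemma~\ref{lem:signs}(2), the two transformations agree on the overlap up to the overall sign. They therefore combine into one.

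\emph{Existence.} We show that a solution exists in every box with all ordinary sides at least $s+1$ and with at least three layers. For the smallest boxes this is the definition of $X^\circ$. Split a larger box as before. The overlap now satisfies the hypotheses of the uniqueness statement. After a gauge transformation of one part, the two solutions coincide on it. Each equation of the system is supported on one elementary cube of $\ZZ^{N+1}$, and that cube lies in one of the two parts. So the union is a solution.

To finish, exhaust $\ZZ^{N+1}$ by increasing boxes, and use the uniqueness statement to make each solution extend the previous one. The gauge transformations between two global solutions are combined in the same way.
\end{proof}

\subsection{The recurrence}
It remains to decide whether the $\tau$-function form is single-valued. We take $N=2$, so the positive result below holds in every coordinate plane of a lattice of higher dimension.

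\begin{Th}\label{th:rec}
Let $N=2$ and $K\geq1$.
\begin{enumerate}
\item In two layers of any rectangle, the value of $\tilde\tau$ at the highest corner is not determined by the other values of $\tau$ and $\tilde\tau$, even for a generic pair.
\item In $[0,s]^2\times\{-1,0,1\}$, the value $\tau(s,s,1)$ of a generic solution is a rational function, with rational coefficients, of the other values of $\tau$. The same formula holds for every solution on which its denominator does not vanish.
\end{enumerate}
\end{Th}
\begin{proof}
(1) Let $\nu$ be the highest corner and $n=\nu-e_1-e_2$. Change the sign of $\sigma_{12}(n)$, keeping the other data of the first layer and the sources on the axes. This gives another pair, with the same $\tau$, and with the same $\tilde\tau$ away from $\nu$. We have
\begin{equation*}
\tilde\tau(\nu)=\tilde\tau\left(\tilde A_{11}\tilde A_{22}-\left(A_{12}+\by_1^t\Omega^{-1}\by_2\right)^2\right),
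\end{equation*}
where the right-hand side is taken at $n$. Only $A_{12}$ changes in it, so $\tilde\tau(\nu)$ changes by $4\tilde\tau A_{12}\,\by_1^t\Omega^{-1}\by_2$. This is non-zero for a generic pair.

(2) Let $x$ be generic. Let $x'$ be a solution with the same values of $\tau$, except possibly at $(s,s,1)$. By Proposition~\ref{prop:cube} applied to the layers $-1$ and $0$, we may assume that $\sigma'_{12}=\sigma_{12}$ in the layer $0$.

Since $K<s$, the rectangles $[0,K]\times[0,s]$ and $[0,s]\times[0,K]$ do not contain $(s,s)$. By Theorem~\ref{th:main}, on each of them the pairs formed by the layers $0$ and $1$ differ by a gauge transformation. This transformation fixes $\sigma_{12}$, so its signs are constant and can be absorbed into $g$. The two matrices $g$ coincide, because the sources span $\CC^K$ on the overlap.

Thus we may assume that $x$ and $x'$ have the same $\Omega(0)$ and the same sources on both axes. By~\eqref{eq:src} their sources coincide in the whole square, and by~\eqref{eq:step} so do the values $\tau(s,s,1)$.

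An automorphism of $\CC$ that fixes the other values of $\tau$ takes $x$ to such a solution $x'$, and hence fixes $\tau(s,s,1)$. So this number belongs to the field generated by the other values. After the denominator is cleared, the relation holds at a generic solution, and therefore at all solutions.
\end{proof}

\begin{Rem}
For $K=1$ the stencil in (2) has $27$ points, and the recurrence is the one that follows from Leaf's coherence condition~\cite{Leaf}. As in that case, the initial values are not free. They must satisfy \eqref{eq:E} and the other equations of the $\tau$-function form.
\end{Rem}

\section{Conclusion and open problems}
We obtained the $\tau$-function form asked for in~\cite{DLW}, for any number of sources and in any dimension. Generically the sources and the functions $\sigma_{ij}$ carry no information beyond $\tau$. With two ordinary variables, the discrete CKP equation is the first member of the sequence of irreducible equations $E_K=0$. The sign ambiguity anticipated in~\cite{DLW} does occur, and the preceding layer removes it.

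Several questions remain. Our converse statements are generic, and for $K\geq2$ we have not found the degree of $E_K$ or a minimal set of equations for $X$. Nor have we classified rectangles with both sides larger than $K$. For a $p\times q$ rectangle, a count of parameters suggests that the codimension is the larger of $0$ and $(p-K+1)(q-K+1)-\binom{K-1}{2}$. Theorem~\ref{th:main} proves this only when one side equals $K$. The threshold $\binom K2$ found there coincides with the threshold for generic rigidity of a complete bipartite framework in dimension $K-1$ with one part of size $K$~\cite{BR}. It would be interesting to explain this geometrically, and to carry the elimination over to the discrete BKP equation with sources.

\end{document}
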